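\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cer}{\operatorname{Cer}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Q}{\mathbb{Q}}

\title[Modified Diagonals and Beauville Components]{On Modified Diagonals and Beauville Components: A Proof by Polarization}
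\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a divisor $e$ of degree $1$ on a curve $C$, and use it to map $C$ to its Jacobian. Lagarde, Moakher, Porzio, Rawson and Trejos Su\'arez proved that, for $s\geq 1$, the $s$-th Beauville component of the resulting curve class is zero exactly when the modified diagonal $\Gamma^{s+2}(C,e)$ is zero. We give a short proof of their theorem, for arbitrary $e$ and in any characteristic. Besides the Fourier transform and the universal property of the Jacobian, it uses only the polarization identity and the product of two divisors on $C\times C$. Their successive vanishing theorem and Zhang's theorem on the Ceresa cycle then follow in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a smooth connected projective curve $C$ of genus $g\geq 2$ over an algebraically closed field $k$, together with a divisor $e$ of degree $1$. Two families of $1$-cycles with rational coefficients are attached to this pair. The first lives on the Jacobian $J$. Write $\iota\colon C\to J$ for the map $x\mapsto \mathcal O_C(x-e)$. By Beauville \cite{Bea86}, the class $[C]^e=\iota_*[C]$ splits uniquely as
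\[
[C]^e=[C]^e_{(0)}+\dots+[C]^e_{(g-1)},\qquad [N]_*[C]^e_{(s)}=N^{s+2}\,[C]^e_{(s)}\quad\text{for all }N\in\mathbb Z .
\]
The Ceresa cycle $\Cer(C,e)=[C]^e-[-1]_*[C]^e$ is twice the sum of the components with $s$ odd.

The second family lives on the powers of $C$. For $\varnothing\neq I\subseteq\{1,\dots,n\}$, let $\Delta^n_I\in\CH_1(C^n)$ be the exterior product of the small diagonal of $C^I$ with a copy of $e$ on each remaining factor. The modified diagonal cycles \cite{GS95} are
\begin{equation}\label{eq:defgamma}
\Gamma^n(C,e)=\sum_{\varnothing\neq I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\,\Delta^n_I .
\end{equation}

Colombo and van Geemen \cite{CvG93} compared $\Gamma^3(C,e)$ with the Ceresa cycle under the Abel--Jacobi map. In the Chow ring, S.-W.~Zhang \cite[Theorem 1.5.5]{Zha10} showed that $\Gamma^3(C,e)$, $[C]^e_{(1)}$ and $\Cer(C,e)$ vanish together. Moonen and Yin \cite[\S4]{MY16} treated the higher cycles when $e$ is a point. That hypothesis excludes, for a generic curve of genus at least $4$, the canonical choice $e=K_C/(2g-2)$. It was removed by Lagarde, Moakher, Porzio, Rawson and Trejos Su\'arez, and the purpose of this note is to give a simpler proof of their result.

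\begin{maintheorem}[{\cite[Theorem A]{LMPRT}}]\label{thmA}
Let $e\in\CH_0(C)$ have degree $1$, and let $s\geq1$. Then
\[
[C]^e_{(s)}=0\quad\Longleftrightarrow\quad\Gamma^{s+2}(C,e)=0 .
\]
\end{maintheorem}

Put $n=s+2$. The proof in \cite{LMPRT}, which is the only one we know in this generality, moves cycles along the sum map $C^n\to J$. It expands the pullback of the Fourier transform of $[C]^e_{(s)}$, and removes the unwanted terms with a Chow--K\"unneth projector. This leaves an auxiliary cycle $B^n(C,e)$, which is related to $\Gamma^n(C,e)$ by two computations on $C^{2n}$. The converse is a further computation on $C^{2n}\times J$.

We use neither the sum map nor the projectors. Call a divisor class on $C\times T$ \emph{normalized} if it has degree $0$ on the fibres over $T$ and is trivial along $e$, and write $\int$ for the pushforward to $T$. The Fourier transform turns $[C]^e_{(s)}=0$ into $\int\ell^n=0$, where $\ell$ is the Poincar\'e class. As $\ell$ is the universal normalized divisor, polarization gives
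\begin{equation}\label{eq:principle}
\int D_1\cdots D_n=0\qquad\text{for every $T$ and all normalized }D_1,\dots,D_n .
\end{equation}
The vanishing of $\Gamma^n(C,e)$ follows by two substitutions in \eqref{eq:principle}. For the converse, one pairs $\Gamma^n(C,e)$ with a copy of $\ell$ on each factor and gets back $\int\ell^n$.

One more substitution proves the second theorem of the same authors.

\begin{maintheorem}[{\cite[Theorem B]{LMPRT}}]\label{thmB}
Suppose that $\Gamma^n(C,e)=0$ for some $n\geq3$. Then $\Gamma^m(C,e)=0$ for all $m\geq 2n-2$. If also $\Gamma^{n+1}(C,e)=0$, then $\Gamma^m(C,e)=0$ for all $m\geq n$.
\end{maintheorem}

\begin{remark}
Several ingredients come from earlier work. The Fourier transform is applied to this problem in \cite{Zha10} and \cite{LMPRT}. The expansion in Lemma~\ref{lem:gamma} corresponds to \cite[Lemmas 3.4 and 4.4]{LMPRT}; see also \cite[Remark 2.6]{MY16}. The idea of controlling its correction terms by the adjunction formula, along with the factor $2g+2$, appears for $n=3$ and $e=K_C/(2g-2)$ in work of Qiu and W.~Zhang \cite[Proposition 2.3.2]{QZ}, and in general in \cite[Propositions 3.5 and 3.6]{LMPRT}. Our converse rests on the same vanishing $\int e\,\ell=0$ as \cite[Theorem 4.9]{LMPRT}. Our contribution is to prove \eqref{eq:principle} first, over an arbitrary base, so that the adjunction step reduces to one identity on $C\times C$ that does not depend on $n$. The passage to \eqref{eq:principle} is an elementary counterpart of the description of the motive of $J$ as a symmetric algebra \cite{She74,Kun94}. None of the results cited in this remark is assumed below.
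\end{remark}

\subsection*{Outline}
Sections~\ref{sec:jac} and~\ref{sec:diag} express the two sides of Theorem~\ref{thmA} through normalized divisors. The theorem is proved in Section~\ref{sec:proof}. In Section~\ref{sec:app} we deduce Theorem~\ref{thmB} and Zhang's theorem. We do not revisit the applications in \cite{LMPRT} to $[C]_{(2)}$ and to integral Chow groups.

\subsection*{Notation and Conventions}
Varieties are smooth, connected and projective over $k$, and Chow rings have $\Q$-coefficients. We write $K=K_C$. The divisor $e$ may have rational coefficients. Since $J(k)$ is divisible, its class is represented by an integral divisor $\sum m_ix_i$. We fix any such representative and use it to define $\iota$, as in \cite[\S2.1]{LMPRT}.

Pullbacks along projections are omitted from the notation. For a variety $T$, we denote by
\[
\int\colon \CH(C\times T)\longrightarrow\CH(T)
\]
the pushforward. It is $\CH(T)$-linear, and it commutes with pullback along any morphism $T'\to T$ (projection formula and base change \cite{Ful98}). We have $\int1=0$ and $\int e=1$. Two divisors pulled back from the same copy of $C$ have product zero; in particular $e^2=0$.

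If there are several copies of $C$, subscripts say which ones a class comes from and which one is integrated out. Thus the diagonal $\Delta$ satisfies $\int_x\Delta_{xy}\,\alpha_x=\alpha_y$ for $\alpha\in\CH(C\times T)$.

\section{The Curve Class and the Poincar\'e Divisor}\label{sec:jac}

This section contains all that we need about the Jacobian. Let $J^t$ be the dual abelian variety, let $\mathscr P$ be the Poincar\'e bundle on $J\times J^t$, and set
\[
\ell=(\iota\times\id)^*c_1(\mathscr P)\in\CH^1(C\times J^t).
\]

\subsection{Recollections on the Fourier Transform}
By Beauville \cite{Bea83,Bea86}, the map
\[
\mathscr F\colon\CH(J)\longrightarrow\CH(J^t),\qquad z\longmapsto\pr_{J^t,*}\big(z\cdot\exp c_1(\mathscr P)\big)
\]
is bijective, and it sends the $s$-th Beauville component of a $1$-cycle into $\CH^{s+1}(J^t)$. The projection formula gives $\mathscr F([C]^e)=\int\exp(\ell)$. The part of codimension $s+1$ is $\mathscr F([C]^e_{(s)})=\int\ell^{s+2}/(s+2)!$, and so
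\begin{equation}\label{eq:fourier}
[C]^e_{(s)}=0\quad\Longleftrightarrow\quad\int\ell^{s+2}=0 .
\end{equation}

\subsection{Normalized Divisors}
\begin{definition}
A class $D\in\CH^1(C\times T)$ is a \emph{normalized divisor over $T$} if
\[
\int D=0\qquad\text{and}\qquad\int e\,D=0 .
\]
\end{definition}

Normalized divisors over $T$ form a $\Q$-vector space, and they remain normalized after pullback along any $T'\to T$.

\begin{example}\label{ex:pi}
A divisor of degree $0$ on $C$ is normalized over any $T$. On $C\times C$, with $y$ as the coordinate on the base, the classes
\[
\pi=\pi_{xy}=\Delta_{xy}-e_x-e_y,\qquad \pi'=\pi+\big(K-(2g-2)e\big)_x
\]
are normalized. Indeed, $\int_x\pi=1-1-0$ and $\int_xe_x\pi=e_y-0-e_y$, while $K-(2g-2)e$ has degree $0$.
\end{example}

\begin{lemma}\label{lem:universal}
The class $\ell$ is normalized. If $D$ is any normalized divisor over $T$, then $ND=(\id\times f)^*\ell$ for some integer $N\geq1$ and some morphism $f\colon T\to J^t$.
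\end{lemma}

\begin{proof}
The class $\ell$ has degree $0$ on the fibres, so $\int\ell=0$. The map $a\mapsto\mathscr P|_{\{a\}\times J^t}$ is a homomorphism, and $\sum m_i\,\iota(x_i)=\mathcal O_C(e-e)$ is the origin of $J$. Hence
\[
\int e\,\ell=\sum m_i\,c_1\big(\mathscr P|_{\{\iota(x_i)\}\times J^t}\big)=0 .
\]

Recall that $\iota^*\colon J^t\to\Pic^0_C$ is an isomorphism \cite[\S6]{Mil86}. (The reference takes $e$ to be a point. Changing $e$ composes $\iota$ with a translation, which acts trivially on $J^t=\Pic^0_J$.) So $(\iota\times\id)^*\mathscr P$ is a universal line bundle of degree $0$ on $C$. Choose $N\geq 1$ such that $ND$ is the class of a line bundle. This bundle has degree $0$ on the fibres, so $ND=(\id\times f)^*\ell+\beta$ for some $f\colon T\to J^t$ and $\beta\in\CH^1(T)$. Multiplying by $e$ and integrating gives $\beta=0$.
\end{proof}

\section{Modified Diagonal Cycles as Fibre Integrals}\label{sec:diag}

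We now write $\Gamma^n(C,e)$ in terms of normalized divisors and $e$, and then show how to eliminate the factor $e$. Label the coordinates of $C\times C^n$ by $x,1,\dots,n$.

\begin{lemma}\label{lem:gamma}
In $\CH(C^n)$ we have
\[
\Gamma^n(C,e)=\int_x\prod_{j=1}^n\pi_{xj}\;+\;\sum_{i=1}^n\int_xe_x\prod_{j\neq i}\pi_{xj}.
\]
\end{lemma}

\begin{proof}
The class $\int_x\prod_{j\in I}\Delta_{xj}$ is the pullback of the small diagonal of $C^I$ if $I\neq\varnothing$, and is zero if $I=\varnothing$. So \eqref{eq:defgamma} is the expansion of $\int_x\prod_{j=1}^n(\Delta_{xj}-e_j)$. Now write $\Delta_{xj}-e_j=\pi_{xj}+e_x$ and use $e_x^2=0$.
\end{proof}

\begin{lemma}\label{lem:trade}
Let $D$ be a normalized divisor over $T$, and let $\alpha\in\CH(C\times T)$. Then
\[
(2g+2)\int e\,\alpha\,D=-\int_y\Big(D_y\int_x\pi\,\pi'\,\alpha_x\Big).
\]
\end{lemma}

\begin{proof}
On $C\times C$ we have $\Delta\,e_y=\Delta\,e_x$, and $\Delta^2=-\Delta\,K_x$ by adjunction. Therefore
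\begin{equation}\label{eq:pisquare}
\pi^2=-\Delta\,(K+4e)_x+2e_xe_y .
\end{equation}
Also $\pi z_x=\Delta\,z_x-z_xe_y$ for any divisor $z$ on $C$. Taking $z=K-(2g-2)e$ and adding, we get
\[
\pi\,\pi'=-(2g+2)\,\Delta\,e_x+(2ge-K)_x\,e_y .
\]
Hence
\[
\int_x\pi\,\pi'\,\alpha_x=-(2g+2)\,e_y\,\alpha_y+e_y\int(2ge-K)\,\alpha .
\]
Multiply by $D_y$ and integrate over $y$. The last term disappears because $\int e\,D=0$.
\end{proof}

\begin{remark}
If $e$ is a point, then $e\,D=0$ for every normalized $D$. The sum over $i$ in Lemma~\ref{lem:gamma} is then zero for $n\geq2$, and Lemma~\ref{lem:trade} is not needed.
\end{remark}

\section{From the Curve Class to the Diagonal and Back}\label{sec:proof}

In this section we prove Theorem~\ref{thmA}. Put $n=s+2$. By \eqref{eq:fourier}, we must show that $\int\ell^n=0$ if and only if $\Gamma^n(C,e)=0$.

\subsection{From Beauville Components to Modified Diagonals}

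\begin{proposition}\label{prop:main}
Assume that $\int\ell^n=0$. Then for every variety $T$ and all normalized divisors $D_1,\dots,D_n$ over $T$,
\[
\textup{(1)}\quad\int D_1\cdots D_n=0,\qquad\qquad\textup{(2)}\quad\int e\,D_1\cdots D_{n-1}=0 .
\]
In particular, $\Gamma^n(C,e)=0$.
\end{proposition}

\begin{proof}
If $D$ is normalized, then Lemma~\ref{lem:universal} and base change give $N^n\int D^n=f^*\int\ell^n=0$. Sums of normalized divisors are normalized, so (1) follows by integrating the polarization identity
\[
n!\,D_1\cdots D_n=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\Big(\sum_{i\in I}D_i\Big)^{n}.
\]

For (2), apply Lemma~\ref{lem:trade} with $\alpha=D_1\cdots D_{n-2}$ and $D=D_{n-1}$. The class $\pi\,\pi'\,\alpha_x$ is a product of $n$ normalized divisors over $C\times T$, so the inner integral vanishes by (1).

Finally, the $\pi_{xj}$ are normalized over $C^n$. By (1) and (2), every term in Lemma~\ref{lem:gamma} is zero.
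\end{proof}

\subsection{From Modified Diagonals to Beauville Components}

Let $\ell_j\in\CH^1(C^n\times J^t)$ be the copy of $\ell$ that involves the $j$-th factor of $C^n$.

\begin{proposition}\label{prop:converse}
We have $\pr_{J^t,*}\big(\Gamma^n(C,e)\cdot\ell_1\cdots\ell_n\big)=\int\ell^n$. In particular, if $\Gamma^n(C,e)=0$ then $\int\ell^n=0$.
\end{proposition}

\begin{proof}
As $\Delta^n_I$ is the exterior product of a small diagonal and $n-|I|$ copies of $e$,
\[
\pr_{J^t,*}\big(\Delta^n_I\cdot\ell_1\cdots\ell_n\big)=\Big(\int\ell^{|I|}\Big)\Big(\int e\,\ell\Big)^{n-|I|}.
\]
Since $\int e\,\ell=0$, only the term $I=\{1,\dots,n\}$ of \eqref{eq:defgamma} contributes.
\end{proof}

Together with \eqref{eq:fourier}, Propositions~\ref{prop:main} and~\ref{prop:converse} prove Theorem~\ref{thmA}.

\section{Applications}\label{sec:app}

\subsection{Successive Vanishing}
Both applications come from the following relation.

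\begin{lemma}\label{lem:power}
Let $n\geq3$ and assume that $\Gamma^n(C,e)=0$. Then every normalized divisor $D$ over a variety $T$ satisfies
\[
D^{n-1}=e\cdot\int D^{n-1}\qquad\text{in }\CH(C\times T).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:converse}, we may apply Proposition~\ref{prop:main}. Part (1), over $C\times T$, gives
\[
0=\int_x\pi\,D_x^{n-1}=D_y^{n-1}-\int e\,D^{n-1}-e_y\int D^{n-1},
\]
and the middle term is zero by part (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The lemma gives $\ell^{n-1}=e\int\ell^{n-1}$. Squaring, we find $\ell^{2n-2}=0$. If also $\Gamma^{n+1}(C,e)=0$, the lemma for $n+1$ gives $\ell^n=e\int\ell^n$, which is zero by Proposition~\ref{prop:converse}. In each case $\int\ell^m=0$ for all $m$ in the stated range, and so $\Gamma^m(C,e)=0$ by Proposition~\ref{prop:main}.
\end{proof}

\subsection{Zhang's Theorem}
As in \cite[\S5.1]{LMPRT}, the case $n=3$ yields the following result. See \cite[Remark 5.1]{LMPRT} for a gap in its original proof, which was filled there and independently by Qiu.

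\begin{corollary}[{\cite[Theorem 1.5.5]{Zha10}}]
If one of the cycles $\Cer(C,e)$, $[C]^e_{(1)}$ and $\Gamma^3(C,e)$ is zero, then all three are, and $K=(2g-2)e$ in $\CH_0(C)$.
\end{corollary}

\begin{proof}
If $\Cer(C,e)=0$, then its component $2[C]^e_{(1)}$ is zero. By Theorem~\ref{thmA}, $[C]^e_{(1)}=0$ is equivalent to $\Gamma^3(C,e)=0$. Assume the latter. Then $\Gamma^m(C,e)=0$ for all $m\geq3$ by Theorem~\ref{thmB}. Hence $[C]^e_{(s)}=0$ for all $s\geq1$, and $\Cer(C,e)=0$.

By \eqref{eq:pisquare}, the pushforward of $\pi^2$ to either factor of $C\times C$ is $-(K+2e)$. Lemma~\ref{lem:power} with $n=3$ and $D=\pi$ therefore reads $\pi^2=-e_x\,(K+2e)_y$. Integrating over $y$ gives $K+2e=2ge$.
\end{proof}

\end{document}
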